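# Guarded protocols with fairness: exact cutoffs and the boundary of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Außerlechner, Jacobs and Khalimov proved cutoffs for guarded protocols and left three gaps. Their cutoff for disjunctive deadlock detection was not known to be tight. Their conjunctive deadlock cutoffs require each guard to forbid only one state. Their fair conjunctive cutoffs require processes to keep returning to the initial state. We address all three. The exact disjunctive cutoff is |B|+1, rather than 2|B|−1. The restriction on guards cannot be removed: a single transition that forbids two states makes deadlock detection under strong fairness undecidable. The restriction on runs can be removed, at the price of exponential cutoffs, and for temporal properties this price is unavoidable.

## 1. Setting and results

### 1.1 The model

We use the model of [1, 3]. A *template* has finitely many states, an initial state, a finite input alphabet, and transitions (q, σ, g, q′) with input σ and guard g. Fix templates A and B with disjoint state sets Q_A, Q_B and input alphabets Σ_A, Σ_B. Put **b = |Q_B|**. A template is *closed* if it has only one input letter.

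The system A‖Bⁿ consists of one copy of A and copies B₁, …, Bₙ of B. One process moves in each step. The environment chooses the input of a process initially and after each of its moves. Guards are sets of states, interpreted in one of two ways.

* In a *disjunctive* system, g holds if some other process is in g. We call that process a *witness*.
* In a *conjunctive* system, g holds if all other processes are in g. We write the guard as ¬F, where F is the complement of g, and call |F| its *width*. As in [1, 3], initial states are never forbidden. The system is *1-conjunctive* if all widths are at most 1.

A transition is *unguarded* if g contains all states. To make width 0 into width 1, one can forbid an unreachable state.

A *run* is a maximal path from the initial state. A finite run is a *global deadlock*. In an infinite run, a process is *live* if it moves infinitely often, and *dead* if it is disabled from some time on. An infinite run with a dead process is a *local deadlock*. A *deadlock* is a global or local deadlock.

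An infinite run is

* *unconditionally fair* if all processes are live;
* *strong-fair* if every process is live or dead;
* *initializing* if every live process visits its initial state infinitely often.

A *fair deadlock* is a global deadlock or a strong-fair local deadlock.

Let h be an LTL formula without the next operator, over the states and inputs of A, B₁, …, B_k. We write E_u h if some unconditionally fair run satisfies h, and A_u h if all do. A *cutoff* for a property is a number c such that the property has the same truth value in A‖Bⁿ for all n ≥ c.

When constructing runs, we give each process not mentioned in h the input needed for its next move. After its last move, we may give it any input.

### 1.2 Best previous results

Extending Emerson and Kahlon [3], Außerlechner, Jacobs and Khalimov [1] proved the following cutoffs.

**Disjunctive deadlocks without fairness.** The cutoff is 2b−1 for deadlocks and global deadlocks, and b+2 for local deadlocks. Finding the tight values is posed as an open problem in [1]. Jacobs and Sakr [6] gave refinements that depend on the guards. Their bound for global deadlocks is b+|N*|, for a certain set N* of self-enabling states, and is still about 2b in the worst case.

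**Conjunctive deadlocks.** The cutoff is 2b−2 for 1-conjunctive systems, with runs required to be initializing in the fair case. The authors of [1] conjecture that their methods extend to more general guards, with larger cutoffs. Jacobs and Sakr [6] handled further classes of templates and proved a quadratic lower bound for local deadlocks. They left the general problem open. Undecidability of parameterized model checking was known when both kinds of guards, or the next operator, are allowed [4].

**Conjunctive systems, E_u h and A_u h.** The cutoff is k+1 if runs are required to be initializing.

### 1.3 New results

**Theorem 1.** For disjunctive systems without fairness, b+1 is a cutoff for global deadlock, for local deadlock, and for deadlock. For every b ≥ 3 and each of these properties, there are templates for which b is not a cutoff.

**Theorem 2.** From a deterministic two-counter machine 𝓜 one can compute closed conjunctive templates A, B′ and B″ with the following properties.

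1. All guards have width at most 1, except on one transition of B′ and two transitions of B″, where the width is 2.
2. Neither A‖B′ⁿ nor A‖B″ⁿ has a global deadlock, for any n.
3. If 𝓜 halts, then for all large n both systems have a strong-fair, initializing local deadlock.
4. If 𝓜 does not halt, then for every n the system A‖B′ⁿ has no strong-fair local deadlock, and A‖B″ⁿ has no local deadlock at all.

Consequently, parameterized deadlock detection and local deadlock detection are undecidable at width 2, and neither has a computable cutoff. This holds with or without strong fairness, and with or without the restriction to initializing runs. It refutes the conjecture of [1] and settles the problem left open in [6].

**Theorem 3.** Consider conjunctive systems, with no restriction to initializing runs.

1. For all A, B and h, the properties E_u h and A_u h have a computable cutoff that is at most exponential in a polynomial of k and the sizes of A, B and h.
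2. For every r ≥ 1 there are closed templates of width 2, with |Q_A| = 1 and b = 3r+3, such that A‖Bⁿ has an unconditionally fair run if and only if n ≤ 2^r.

**Theorem 4.** Consider 1-conjunctive systems with b ≥ 3, with no restriction to initializing runs.

1. If A‖Bⁿ has a fair deadlock, then so does A‖B^m whenever 2b−2 ≤ m ≤ n.
2. Fair deadlock has a computable cutoff that is at most exponential in a polynomial of the sizes of A and B.

By part 1, absence of fair deadlocks for all n can be checked on the sizes up to 2b−2. This is the bound that [1] obtained, and showed to be tight, for initializing runs.

## 2. The exact disjunctive cutoff

We use *cloning*, as in [1]. In a disjunctive system we may add a process that repeats each move of a given B-process immediately after it. The witness of the original move also serves the clone. The clone may stop copying at any time.

To remove processes, we apply the classical augmenting-path argument for flows with lower bounds.

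**Lemma 5.** Suppose a finite path of the disjunctive system A‖Bⁿ starts in the initial state and ends with f(q) processes in each q ∈ Q_B. Let λ: Q_B → ℕ satisfy λ ≤ f and

$$n>\sum_{q\in Q_B}\max(1,\lambda(q)).$$

Then A‖Bⁿ⁻¹ has a path from the initial state, with the same moves of A, whose final counts f′ satisfy λ ≤ f′ ≤ f.

*Proof.* Let the path have length T. Build a network with vertices (q,t), for q ∈ Q_B and 0 ≤ t ≤ T, and a sink. It has three kinds of edges.

* A *waiting edge* (q,t) → (q,t+1) carries the number of processes in q that do not move in this step. Its lower bound is 1 if this number is positive, and 0 otherwise.
* If a B-process moves from q to q′ at time t, a *move edge* (q,t) → (q′,t+1) carries one unit. Its lower bound is 0.
* A *final edge* from (q,T) to the sink carries f(q). Its lower bound is λ(q).

This is a flow of value n from (init_B,0). Let X be the set of vertices reachable from this source by going forwards along edges whose flow exceeds their lower bound, and backwards along waiting or move edges.

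Suppose the sink is not in X. Then no edge enters X, and every edge leaving X carries exactly its lower bound. For each q, the set of t with (q,t) ∈ X is an initial segment. So at most one waiting or final edge of q leaves X. This gives n ≤ Σ max(1,λ(q)), a contradiction.

Take a simple path of the described kind to the sink. Subtract one unit on its forward edges and add one on its backward edges. The result is an integral flow of value n−1. It respects all lower bounds, and no final edge has increased.

Now replay the original steps. Replace each B-move by as many consecutive copies as its move edge carries. The witness of each original step was either A or a B-process that did not move. In the second case, the corresponding waiting edge still carries a process. So all guards hold. ∎

### Proof of Theorem 1

**Global deadlocks.** Suppose A‖Bⁿ has a global deadlock and n ≥ b+1. Two B-processes end in the same state. Cloning one of them does not change the set of states seen by any process at the end. This gives a global deadlock of size n+1.

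Lemma 5 with λ = 0 gives a path of size n−1 that ends in a submultiset of the deadlocked configuration. With the corresponding inputs, this is again a global deadlock. Hence b+1 is a cutoff.

**Local deadlocks.** Take a local deadlock of size n ≥ b+1, with a dead process p and a live process r. Cloning a B-process other than p keeps p dead, so local deadlocks persist in all larger sizes. It remains to construct one of size b+1.

Let W be the set of states occupied infinitely often by B-processes other than p. Choose a time T such that these processes have visited all of W before T and stay in W from T on, and such that p is disabled from T on. No guard available to p in its final state and input contains a state of W. If p ≠ A, no such guard contains a state that A occupies from T on.

Cut the run at T. For each q ∈ W, add two clones that stop in q. Define λ as follows:

* λ = 2 on the state of r at time T, if r is a B-process;
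* λ = 1 on the rest of W, and on the state of p if p is a B-process and that state lies outside W;
* λ = 0 elsewhere.

Then Σ max(1,λ(q)) ≤ b+1. Repeated use of Lemma 5 gives a path with exactly b+1 B-processes.

Continue this path by replaying the moves that A and r made after T. If r is a B-process, one of the processes in its state plays its role. All other processes stand still. Every B-state occupied after T in the original run now holds a stationary process, so all replayed moves are enabled. The run is infinite.

If p = A, it sees only states of W and is dead. Otherwise, give p's input to a stationary process in p's state. If that state is outside W, the process is alone there, because final counts never increased. So it sees only states of W and the states of A, and it is dead.

Thus b+1 is a cutoff for both kinds of deadlock, and hence for their disjunction.

**Lower bounds.** An *m-ring* has states 1, …, m and transitions i → i+1 (mod m) guarded by {i}. A ring move is possible exactly when two processes share a state, and it never empties a state. A process that moves forever visits all states. Therefore, if no process enters or leaves the ring, infinitely many ring moves are possible exactly when it holds at least m+1 processes.

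For global deadlocks, let B be the b-ring and let A have no transitions. With b processes, we can place one in each state, which is a global deadlock. With b+1 processes there is none.

For the other two properties, let B consist of a (b−2)-ring, with initial state 1, and two further states d and e. Add unguarded transitions 1 → d and q → e for every state q. Add e → d with guard {d}. The template A has an unguarded loop at its initial state a₀, and transitions a₀ → a₁ and a₁ → a₁ with guard {e}.

B-processes are always enabled. So a deadlock is precisely an infinite run in which A reaches a₁ and e is eventually always empty.

In such a run some process leaves e, which requires another process in d. These two stay in {d,e} forever. Eventually only ring moves occur, which requires b−1 further processes. Hence n ≥ b+1.

Conversely, let n = b+1. Send one process to d and one to e, move A to a₁, and move the process in e to d. The remaining b−1 processes can move in the ring forever. ∎

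## 3. Undecidability at width two

A process that is stuck at a guard ¬{a,x} certifies that a or x is always occupied. A test that x is empty then proves that a is occupied. We use this single implication to run a counter machine in synchronized rounds.

### 3.1 Transfer machines

A *transfer machine* has finitely many locations and counters 0, 1, 2, 3. An instruction τ has a source location, a target location, a set Z(τ) ⊆ {1,2,3}, and counters i(τ) and j(τ). It requires the counters in Z(τ) to be zero and counter i(τ) to be positive. It moves one unit from i(τ) to j(τ). It is *idle* if Z(τ) = ∅ and i(τ) = j(τ) = 0.

Halting of deterministic two-counter machines from zero counters is undecidable [7]. The next lemma is a standard restart construction.

**Lemma 6.** From 𝓜 one can compute a transfer machine with a location ℓ₀ such that:

* If 𝓜 halts, then for some N there is a nonempty computation from (ℓ₀; N,0,0,0) to itself, in which every non-idle instruction is followed by two idle ones.
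* If 𝓜 does not halt, there is no infinite computation from any configuration.

*Proof.* From ℓ₀, a start instruction tests counters 1, 2 and 3 for zero and enters the initial location of 𝓜. Simulate 𝓜 on counters 1 and 2, using counter 0 as a reservoir. After each simulated instruction, move one unit from 0 to 3. At the halting location, allow units to be moved from counters 1, 2 and 3 to counter 0, and allow a return to ℓ₀. Instructions that need no transfer move a unit from 0 to 0. Finally, insert two idle instructions after every instruction.

If 𝓜 halts, any large N gives the required cycle. Conversely, an infinite computation cannot stay in the simulation, where counter 3 grows. Nor can it stay in the halting phase, where counter 0 grows. So it executes the start instruction twice, and in between it simulates a halting computation of 𝓜. ∎

### 3.2 The templates

The template A has distinguished states a and z_A. The template B′ has states x, v and z_B, together with the following *slots*:

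* *wide* slots C₀, C₁, C₂, C₃ and Y;
* *narrow* slots P₀, P₁, P₂, P₃, and U_τ and V_τ for every instruction τ.

A slot s is a chain of five states

$$s^0\xrightarrow{\neg a}s^1\xrightarrow{\neg z_A}s^2\xrightarrow{\neg z_B}s^3\longrightarrow s .$$

The last transition has guard ¬s if the slot is narrow, and is unguarded otherwise. A process in the last state s is *resting*. The initial state of B′ is the resting state C₀.

The following transitions are called *gates*. All have guard ¬x, and they exist for all i and τ.

$$C_i\to P_i^0,\qquad P_i\to x,\qquad x\to U_\tau^0,\qquad U_\tau\to V_\tau^0,\qquad V_\tau\to C_{j(\tau)}^0,$$

$$C_0\to Y^0,\qquad Y\to C_0^0 .$$

There is an unguarded transition C₀ → v. Every state other than v and z_B has an unguarded transition to z_B. The only transition from z_B is a loop with guard ¬v. The only transition from v is

$$v\xrightarrow{\neg\{a,x\}}z_B .$$

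The template B″ is B′ with the additional transition

$$v\xrightarrow{\neg\{Y^0,Y\}}z_B .$$

The template A has an unguarded transition a → init_A. For every pair (ρ,τ) of instructions such that τ starts in the location where ρ ends, it has a path from init_A to a through fresh states. We call this path the *(ρ,τ)-inspection*. Each of its transitions tests that one state is empty, in the following order:

1. z_B, and then the resting state Y;
2. for each slot s, the states s⁰, s¹, s², s³, in this order;
3. the resting states of all narrow slots except V_ρ, U_τ and P_{i(τ)};
4. the resting states of all slots that belong to a counter in Z(τ).

The slots that *belong to counter j* are C_j, P_j and all V_σ with j(σ) = j. The slot Y belongs to counter 0. The *value* of a counter is the number of processes in its slots.

Finally, every state of A other than z_A has an unguarded transition to z_A. The only transition from z_A is a loop with guard ¬v. We call z_A and z_B the *sinks*.

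No initial state is ever forbidden, and the widths are as claimed. The state x and each narrow resting state hold at most one process. Every cycle of B′ or B″, other than the sink loop, contains a gate and a complete slot.

### 3.3 Where deadlocks can occur

**Lemma 7.** Neither system has a global deadlock. In a local deadlock, every dead process is in v, and no process ever enters a sink.

*Proof.* A process outside {v, z_A, z_B} is always enabled. If all processes are in this set, then any process in v is enabled, and if v is empty, all processes are enabled. So there is no global deadlock.

A dead process is in v or in a sink. In both cases v is eventually always occupied, so the sink loops are eventually disabled. Suppose some sink is entered. It stays occupied forever. Then no B-process can traverse a complete slot, so the B-processes make finitely many moves. The process A is either in z_A or unable to pass the test of z_B, so it also makes finitely many moves. This contradicts the run being infinite. ∎

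### 3.4 A deadlock implies halting

Consider a strong-fair local deadlock of A‖B′ⁿ, or any local deadlock of A‖B″ⁿ. By Lemma 7, no sink is entered, and hence no process leaves v. Discard a prefix, so that no further process enters v and a process in v is always disabled. Then:

> (I) At all times, A is in a or x is occupied.

For B″ we also have:

> (II) At all times, Y⁰ or Y is occupied.

The state x is empty just before or just after any gate move. By (I), **gates fire only while A is in a**.

**Gates fire infinitely often.** Otherwise the B-processes eventually stop, and A moves forever. In the strong-fair case, all B-processes must then be in v, which contradicts (I) when A leaves a. In the case of B″, the process A finds both Y and Y⁰ empty while no B-process moves, which contradicts (II).

Call a maximal period during which A is in a a *stay*. A stay is *active* if a gate fires in it. A process that enters a slot s during a stay is held in s⁰ until the stay ends. So only finitely many gates fire in one stay, and there are infinitely many active stays.

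**Snapshots.** No gate fires during an inspection, so B-processes only move forwards within their slots. The tests in item 2 therefore show, one after another, that s⁰, s¹, s² and s³ are empty for the rest of the inspection. After item 2, no B-process moves until A reaches a.

Call the configuration at the end of a (ρ,τ)-inspection a *(ρ,τ)-snapshot*. It has these properties:

* Exactly one process is in x, by (I), and all processes in slots are resting.
* The slots V_ρ, U_τ and P_{i(τ)} hold at most one process each, and all other narrow slots are empty.
* Every counter in Z(τ) has value zero.

During an inactive stay and the following inspection, no B-process moves.

Now consider an active stay between a (ρ,τ)-snapshot and the next snapshot, with label (ρ′,τ′). The first gate move must be made by the process in x. Every process that leaves x during the stay is in a U-slot in the next snapshot. That snapshot has at most one process in all U-slots together. So exactly one process leaves x, and it ends in U_{τ′}.

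Since x is occupied again in the next snapshot, exactly one process enters x. It was resting in a P-slot when the stay began, so it comes from P_{i(τ)}.

After the first active stay, therefore, every snapshot has an occupied U-slot, and this slot determines its label τ. In each later active stay, the previous occupant of U_τ must leave, since otherwise two processes would be in U-slots. It ends in V_τ. This forces ρ′ = τ, so τ′ starts in the location where τ ends.

In such a stay, counter i(τ) loses one process to x, and counter j(τ) gains one process from U_τ. All other gate moves preserve the counter values. The counters in Z(τ) were zero beforehand. So the stay executes τ correctly.

The active stays thus form an infinite computation of the transfer machine. By Lemma 6, 𝓜 halts. This proves part 4 of Theorem 2.

### 3.5 Halting implies a deadlock

Suppose 𝓜 halts. Repeat the cycle of Lemma 6 to obtain a periodic sequence of instructions (τ_t), t ∈ ℤ, with τ₁ starting at (ℓ₀; N,0,0,0). In particular i(τ₁) = 0. Let n be large compared with N.

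While A stays in init_A, move processes one at a time: one to U⁰_{τ₁}, one to P₀⁰, two to Y⁰, one to v, and finally one to x. Then perform the following round for t = 1, 2, ….

1. A performs item 1 of the (τ_{t−1},τ_t)-inspection.
2. The processes in the first states of slots advance, one after another, to their resting states.
3. A completes the inspection and enters a.
4. The process in x enters the slot U_{τ_{t+1}}. The processes resting in U- and V-slots take their gates.
5. One process takes the gate from C_i to P_i⁰, where i = i(τ_{t+1}).
6. Two processes move from C₀ to Y⁰. Then the two processes resting in Y move to C₀⁰.
7. The process resting in P_{i(τ_t)} enters x, and A moves to init_A.

Whenever a process is taken from some C_i, choose the one that has waited there longest.

By induction, at the start of round t all narrow resting states and the state Y are empty. The only occupied narrow slots are among V_{τ_{t−1}}, U_{τ_t} and P_{i(τ_t)}, with one process each. Counters 1, 2 and 3 have their values from just before τ_t. So the inspection succeeds.

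The state C₀ always holds enough processes, because n is large. If i ≠ 0 in step 5, then τ_{t−1} and τ_t are idle. All processes of counter i are then resting in C_i, and there is at least one. So every round can be performed.

Conditions (I) and (II) hold throughout. For (II), note that in step 2 one process stays in Y⁰ until the other has reached Y. Hence the process in v is dead, in both systems.

Every other process is live, since C₀ is served in every round and C₁, C₂, C₃ are emptied in every period. A process that leaves C_i with i ≠ 0, and enters x in round t, next enters U_{τ_{t+2}}. Since τ_t is not idle, τ_{t+2} is idle, so this process continues to C₀. Thus the run is strong-fair and initializing. This completes the proof of Theorem 2. ∎

**Corollary 8.** For conjunctive systems with one transition of width 2 and all others of width at most 1, parameterized model checking under strong fairness is undecidable. This holds already for the formula GF ¬v, evaluated on B₁.

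*Proof.* In a strong-fair run, a process that stays in v forever is dead. Apply Lemma 7, symmetry and Theorem 2. ∎

## 4. Fairness without initializing runs

We repeatedly use *deletion* [3]: removing some B-processes, together with their moves, from a path of a conjunctive system leaves a path. The difficulty is to add processes.

### 4.1 An amplification lemma

A *crowd system* has M control states and a set Q of b token states. It has two kinds of rules, each with a set F ⊆ Q.

* A control rule changes the control from c to c′, provided no token is in F.
* A token rule moves one token from p to q, provided the control is c and no other token is in F. It does not change the control.

Put

$$K(M,b)=\bigl(12\,M\,b^{\,b+2}\bigr)^{b}.$$

**Lemma 9.** Suppose a path leads from control c with n tokens, all in p, to control c′ with all tokens in q. If n > K(M,b), then such a path exists for every number of tokens.

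This is a statement about the sequential flows of Colcombet, Fijalkow and Ohlmann [2]. An exponential bound on finite optimal sequential flows is due to Gimbert, Mascle and Totzke [5], who use semigroup factorizations. We give a direct proof of the form we need, based on König's matching theorem. The loop iteration in it corresponds to the iteration operation of [5].

*Proof.* Fix the path, which we may assume is nonempty. Write c_t for the control at time t, and π(t) for the state of token π. For an interval I = [s,t], put π(I) = (π(s),π(t)).

A multiset of pairs of states can be *carried across I* if there is a path from control c_s to control c_t whose tokens have exactly these pairs of start and end states. A relation R ⊆ Q×Q is a *(K,e)-summary* of I if:

* (a) π(I) ∈ R for all but at most K tokens π of the fixed path;
* (b) for every set E of at most e such tokens and every finite multiset μ of pairs from R, the multiset consisting of μ and the pairs π(I), π ∈ E, can be carried across I.

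A single step has a (1,e)-summary for every e. It consists of the pairs (r,r), where r is the state of a token that does not move in that step. If adjacent intervals have a (K,e)-summary R and a (K′,e)-summary R′, then the composition RR′ is a (K+K′,e)-summary of their union.

A relation has *rank at most d* if it is a union of d possibly empty rectangles X×Y. Composing with another relation, on either side, does not increase the rank.

**Claim.** Let 1 ≤ d ≤ b and K ≥ 1. Suppose consecutive intervals I_i = [t_{i−1},t_i], for 1 ≤ i ≤ m, have (K,d)-summaries R_i of rank at most d. Suppose no R_iR_{i+1} has rank at most d−1. Then their union I has a (5Mb^{2d+1}K, d−1)-summary.

*Proof of the claim.* The case m = 1 is trivial, so let m ≥ 2. Write

$$R_i=\bigcup_{l=1}^d X_{i,l}\times Y_{i,l}.$$

For each i < m, form the bipartite graph that joins l to l′ when Y_{i,l} meets X_{i+1,l′}. Then R_iR_{i+1} is the union of the rectangles X_{i,l}×Y_{i+1,l′} over its edges. The edges at any one vertex together contribute a single rectangle. So the graph has no vertex cover of size d−1, and by König's theorem it has a perfect matching.

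After renumbering the rectangles from left to right, we can therefore choose

$$z_{i,l}\in Y_{i,l}\cap X_{i+1,l}\qquad(1\le i<m,\ 1\le l\le d).$$

Call the sequence (z_{i,l})_i *lane l*. Its consecutive pairs belong to the corresponding summaries.

Put H = Mb^{2d−1}. Let R consist of the pairs that equal π(I) for more than 5HK tokens π. There are at most 5HKb² exceptions, so (a) holds.

For (b), fix E with |E| ≤ d−1 and a multiset μ over R. The *type* of an index i ∈ {1,…,m−1} consists of the control at t_i, the d lane states z_{i,l}, and the states of the tokens of E at t_i. There are at most H types.

Split the intervals into blocks as follows. The first block is I₁. Starting with i = 1, let j be the last index with the type of i. If j > i, make I_{i+1}, …, I_j a block. Make I_{j+1} a block by itself, and continue with i = j+1 unless j+1 = m. There are at most H iterations.

Mark the first and last interval of every block. At most 3H+1 intervals are marked. Since (3H+1)K+d−1 ≤ 5HK, every pair in R equals π(I) for some token π ∉ E such that π(I_i) ∈ R_i on all marked intervals.

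Create new tokens 1, …, N, one for each element of μ, and assign to each such a *representative* π. It suffices to carry the new tokens across each block, together with E, so that each agrees with its representative at both ends of the block.

For a block consisting of one interval, this is property (b) of its summary.

Consider a longer block I_{i+1}, …, I_j. The indices i and j have the same type. We traverse the block N+2 times, in rounds 0, …, N+1. In every round the tokens of E follow their original pairs, and so return to their starting states. Let new token ν have representative π, and choose l and l′ with

$$\pi(I_{i+1})\in X_{i+1,l}\times Y_{i+1,l},\qquad \pi(I_j)\in X_{j,l'}\times Y_{j,l'}.$$

Token ν behaves as follows.

* In the first interval of round 0, it goes from π(t_i) to z_{i+1,l}. It then follows lane l until round ν begins.
* In round ν, it goes from z_{i,l} to π(t_{i+1}), follows the pairs of π until t_{j−1}, and then goes to z_{j,l′}.
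* It then follows lane l′. In the last interval of round N+1, it goes from z_{j−1,l′} to π(t_j).

In each interval of each round, all required pairs lie in that interval's summary, except those of E and of at most one representative. These are at most d distinct tokens of the fixed path. So property (b) supplies a path for each interval, and these paths concatenate. This proves the claim.

**Reducing the rank.** Put K_b = 1 and K_{d−1} = 12Mb^{2d+1}K_d, so that K₀ = K(M,b). The single steps partition the path into intervals with (K_b,b)-summaries of rank at most b.

Suppose we have a partition into intervals with (K_d,d)-summaries of rank at most d, where d ≥ 1. Call two adjacent intervals a *break* if the composition of their summaries has rank at most d−1. If there is no break, the claim gives a summary of the whole path with at most K₀ exceptions, and we stop.

Otherwise, repeatedly cut off the shortest prefix that ends with a break, and attach the final break-free remainder to the last group. Each group consists of a break and at most two break-free stretches. Apply the claim to these stretches and compose. Each group obtains a (K_{d−1},d−1)-summary of rank at most d−1, because

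$$2\cdot 5Mb^{2d+1}K_d+2K_d\le K_{d-1}.$$

We cannot reach d = 0, since an empty summary would give n ≤ K₀. So the whole path has a summary with fewer than n exceptions. This summary contains (p,q), and property (b) proves the lemma. ∎

### 4.2 Adding live processes

Call A, B₁, …, B_k the *core*. The *core trace* of a run has one letter for each move of a core process. The letter records the mover and the current states and inputs of the core.

Let 𝒜 be a Büchi automaton with α states. A run is *good* if 𝒜 accepts its core trace and all non-core processes are live. Put

$$M=4\alpha b\,|Q_A|\,|\Sigma_A|\,(b\,|\Sigma_B|)^k,\qquad K=K(M,b).\tag{1}$$

**Lemma 10.** If a conjunctive system has a good run with more than b(K+1) non-core processes, then there are good runs with any number of non-core processes.

*Proof.* Fix an accepting run of 𝒜. Choose times s < t with the same global state, inputs and automaton state, such that in between 𝒜 enters an accepting state and every non-core process moves. At least K+2 non-core processes share a state q at time s, and hence at time t. Delete the other non-core processes. Call one of the remaining ones P, and regard the rest as tokens.

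This defines a crowd system with M control states. Its control stores the states and inputs of the core, the state of 𝒜, the state of P, and two flags. One flag is set when 𝒜 enters an accepting state, and the other when P moves. An extra control rule clears the flags, and we apply it at time s.

Apply Lemma 9 to the path up to s, and to the path from s to t. For every N, we obtain a reachable configuration with N+1 non-core processes, all in q. We also obtain a cycle at this configuration in which P moves and 𝒜 enters an accepting state.

Repeat this cycle forever, with the non-core processes taking the role of P in turn. The run is good. The case of no non-core processes follows by deletion. ∎

### 4.3 Proof of Theorem 3

**Upper bound.** Let 𝒜 accept the core traces that satisfy h and in which every core process moves infinitely often. By the standard translation of LTL to Büchi automata [8], we can take α ≤ (k+2)·2^{O(|h|)}.

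Since h is invariant under stuttering, the good runs are exactly the unconditionally fair runs that satisfy h. By deletion, the set of sizes n ≥ k with a good run is downward closed. By Lemma 10,

$$c=k+b(K+1)+1$$

is a cutoff for E_u h, with K as in (1). Its logarithm is polynomial in k and the sizes of A, B and h. For A_u h, apply this to ¬h.

**Lower bound.** Let A have one state with an unguarded loop. Let B be the acyclic graph with edges

$$\mathrm{init}\to s\to x_0,\qquad x_{i-1}\to u_i\to y_i\to x_i,\qquad x_{i-1}\to x_i\qquad(1\le i\le r).$$

Each edge into a state q forbids all successors of q. The edge into s also forbids s. All widths are at most 2. Finally, add an unguarded loop at x_r. An unconditionally fair run exists exactly when all B-processes can be brought to x_r.

Let cap(q) be the supremum of the number of processes in q, over all reachable configurations of all sizes. Clearly cap(s) = 1. Let q be a later state, with predecessor set D. The number of processes in D ∪ {q} grows only when a process enters D, and then q is empty. Hence

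$$\mathrm{cap}(q)\le\sum_{p\in D}\mathrm{cap}(p).$$

By induction, cap(x_i) ≤ 2^i.

Conversely, suppose all non-initial states up to x_i, and the successors of x_i, are empty. We show by induction that 2^i processes can be brought from init to x_i. This is clear for i = 0. For i > 0, fill x_{i−1}, move all its processes to u_i, and then move them all to y_i. Now u_i and x_i are empty, so x_{i−1} can be filled again. Move both groups to x_i.

Together with deletion, this shows that an unconditionally fair run exists exactly when n ≤ 2^r. ∎

## 5. Fair deadlocks at width one

In this section, all processes of a finite run count as dead, and "eventually" refers to its last configuration.

**Lemma 11.** Suppose a 1-conjunctive system A‖Bⁿ with b ≥ 3 has a fair deadlock. Then it has a fair deadlock with a *core*, consisting of A and at most 2b−2 B-processes, such that:

* the core contains a dead process;
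* eventually, every dead process is always disabled by core processes alone.

*Proof.* For a global deadlock, take A and two processes from each non-initial state of B, or all processes in that state if there are fewer.

Now let ξ be a strong-fair local deadlock. By repeating a late cycle in which every live process moves, we may assume that ξ is periodic from a time T, and that its dead processes are disabled from T on.

A B-process is a *resident* of q if it stays in q from T on. Otherwise it is a *traveller*. Delete all self-loop moves of travellers after T. The travellers remain live.

Let S be the set of non-initial B-states that contain a traveller at every time from T on, and put S⁺ = S ∪ {init_B}. **No move after T forbids a state of S⁺.** Indeed, if a move forbade q ∈ S, the mover would be the only process in q. It would then be a traveller and would leave q empty.

**Excursions.** An *excursion* is a part of a traveller's path after T, from a departure from a state of S⁺ to the next arrival in S⁺. Form a directed graph on S⁺ with an edge for each excursion. By periodicity, every edge lies on a cycle, so the connected components are strongly connected. Each traveller visits at most one component after T.

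For each q ∈ S, choose a traveller that is in q at time T, and call it the *keeper* of q. Let Z be a component that meets S. Just before a traveller leaves a state of Z∩S, that state holds at least two travellers. So at least |Z∩S|+1 travellers visit Z. Choose one that is not a keeper, and call it the *relief* of Z.

**A new run η.** The process A, the residents, and the travellers that avoid S⁺ after T behave as in ξ. Every other traveller parks at the first time from T on at which it is in S⁺.

Once all have parked, we replay excursions one at a time. Each is performed by a process parked at its start, at a time when it occurs in ξ. The processes outside S⁺ then always correspond to distinct processes in the same states in ξ. No state of S⁺ is forbidden, so all moves are enabled. We can thus send any parked process along any walk in its component.

We use this freedom as follows. The exchange of roles extends the looping construction of [1].

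* If q ∈ S has a dead resident, its keeper receives that resident's input and never moves again. This *frozen keeper* is a resident of q in η.
* Call q ∈ S *staffed* if it has no resident. In a component with staffed states, their keepers and the relief form a *team*. The team's spare member follows a closed walk through the whole component. On arriving at a staffed state, it becomes the keeper, and the former keeper becomes the spare member and continues the walk.
* Every other parked process follows nonempty closed walks by itself.

Schedule these walks in turn, forever. Every staffed state always holds a team member. Every process that is live in ξ stays live, except the frozen keepers. A component with a frozen keeper has a live relief, so η is infinite.

**The core.** Take A and all teams. From each non-initial B-state, take two residents of η, or all if there are fewer, giving priority to processes that are dead in ξ. If all dead processes of ξ are in init_B, add one of them.

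Let p be dead in ξ or a frozen keeper. In the first case put p′ = p. In the second, let p′ be the dead resident whose input p received. Any transition for p's state and input forbids exactly one state q. In ξ, this state is always occupied after T by a process other than p′. There are three cases.

* If q ∈ Q_A, then A blocks the transition.
* If q has a resident in η other than p, then the core contains such a resident.
* Otherwise q has no resident in ξ other than possibly p′, so q ∈ S. The process p is not in q, since then p′ and the frozen keeper would be two residents of q. So q is staffed, and a team member blocks the transition.

Thus p is dead in η and is disabled by the core alone. All remaining processes are live, so η is strong-fair.

**The size of the core.** Each non-initial B-state accounts for at most two core processes: its residents, or its keeper and a relief. This gives at most 2b−2, unless a process in init_B was added.

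In that case all dead processes are in init_B, so one resident per non-initial state suffices. The count before the addition can then reach 2b−2 only if all b−1 non-initial states are staffed and lie in different components. But then S⁺ = Q_B, and every excursion is a single transition between distinct states. Each of these b−1 ≥ 2 components would have to contain init_B, which is impossible. ∎

### Proof of Theorem 4

**Part 1.** Apply Lemma 11 and delete n−m non-core processes. Dead processes stay dead, and live processes stay live. If a live process remains, we have a strong-fair local deadlock. Otherwise we have a global deadlock.

**Part 2.** By part 1, it suffices to show that a fair deadlock of exponential size yields fair deadlocks of arbitrarily large size. Take the run and the core from Lemma 11.

Suppose first that all core processes are dead. Add any number of processes, which wait in init_B until the core is stuck. From then on, always move the enabled process that has waited longest. The resulting run is finite or strong-fair, and the core stays dead.

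Otherwise the core trace is infinite. A Büchi automaton with O(b) states can check that the live core processes move infinitely often, and that the other core processes are eventually always disabled by the core. Define K by (1), using this bound on α and k = 2b−2. Let

$$n\ge 2b-1+2b(K+1).$$

Then more than b(K+1) non-core processes are live, or more than b(K+1) are dead.

In the first case, delete the dead non-core processes and apply Lemma 10. All resulting good runs are fair deadlocks.

In the second case, K+2 non-core processes are dead in the same state q. Delete all other non-core processes. Put the core and one of these processes, P, into the control of a crowd system. Apply Lemma 9 to a prefix after which all dead processes are permanently disabled by the core.

This brings arbitrarily many processes to q, with the same configuration of the core. Give them P's input and continue the run as before. They block no move of the core, because P was already in q. They are disabled by the core, because P is. So the run is a fair deadlock. ∎

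## 6. Remaining questions

Without fairness, our undecidability proof uses two transitions of width 2, and we leave the case of exactly one open. The bounds in Theorem 3 are both exponential, but their exponents do not match. We also do not know whether the cutoff in part 2 of Theorem 4 must be exponential.

## References

[1] S. Außerlechner, S. Jacobs, A. Khalimov. Tight cutoffs for guarded protocols with fairness. VMCAI 2016. arXiv:1505.03273.

[2] T. Colcombet, N. Fijalkow, P. Ohlmann. Controlling a random population. FoSSaCS 2020. arXiv:1911.01195.

[3] E. A. Emerson, V. Kahlon. Reducing model checking of the many to the few. CADE 2000, 236–254.

[4] E. A. Emerson, V. Kahlon. Model checking guarded protocols. LICS 2003, 361–370.

[5] H. Gimbert, C. Mascle, P. Totzke. Optimal sequential flows. arXiv:2511.13806, 2025.

[6] S. Jacobs, M. Sakr. Analyzing guarded protocols: better cutoffs, more systems, more expressivity. VMCAI 2018. arXiv:1707.01369.

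[7] M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.

[8] M. Y. Vardi, P. Wolper. An automata-theoretic approach to automatic program verification. LICS 1986.
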